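\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym,fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Proof}{\noindent{\it Proof:}\ }
\newcommand{\qed}{\hfill$\Box$\vspace{0.3cm}}

\title{\Large\textbf{The number of time steps for simulating arbitrary\\
interaction graphs is superlinear and $O(n\log n)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Janzing, Wocjan, and Beth studied how many {\it time steps} are needed to keep a
given graph of $zz$-interactions between $n$ spins and to cancel all other
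interactions by spin flips. They showed that some graphs need $n$ steps and that
$n(n-1)/2+1$ steps always suffice. We improve the order of both bounds. Almost
every graph needs $\Omega(n\sqrt{\log n})$ steps, whatever their durations. Every
graph can be simulated exactly in $O(n\log n)$ steps, with a {\it time overhead}
that is optimal up to a factor $1+o(1)$. The lower bound separates this model
from the one with reversible interactions, where $O(n)$ steps are known to
suffice. For integer couplings bounded by $M$, with $n\le M\le 2^n$, the
worst-case number of steps is $\Theta(n\log M)$.
\end{abstract}

\section{Introduction}

A quantum system with fixed interactions can imitate other Hamiltonians if its
evolution is interrupted by fast local operations. The basic task of this kind is
selective decoupling. One is given $n$ spins with the Hamiltonian
\[
H=\sum_{k<l}w_{kl}\,\sigma_z^{(k)}\sigma_z^{(l)},\qquad w_{kl}\ne0\,,
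\]
and wants to retain exactly the terms that belong to the edges of a graph. In
time step $j$ some spins are flipped, the system evolves for a time $t_j>0$, and
the flips are undone. Let $s_j\in\{\pm1\}^n$ have the entry $-1$ at the flipped
spins. All conjugated Hamiltonians commute, so the steps together multiply
$w_{kl}$ by exactly $\sum_jt_j(s_j)_k(s_j)_l$.

We call a real symmetric $n\times n$ matrix with zero diagonal a {\it coupling
matrix}. A {\it scheme} $(t_1,s_1),\dots,(t_N,s_N)$ {\it simulates} the coupling
matrix $B$ if
\begin{equation}\label{cond}
\sum_{j=1}^N t_j\,s_js_j^T=B+\tau I\,,\qquad \tau:=\sum_{j=1}^N t_j\,,\qquad t_j>0\,,
\end{equation}
where $I$ is the identity. Here $N$ is the number of time steps and $\tau$ is the
time overhead. Their separate minima over all schemes are denoted by $N(B)$ and
$\tau(B)$. To simulate a graph means to simulate its adjacency matrix $A$. Note
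that (\ref{cond}) is an identity of Hamiltonians. It does not allow times to be
reduced modulo a period, which would require commensurable $w_{kl}$.

Janzing, Wocjan, and Beth \cite[Theorem 3, Case 3]{JWB} proved that $N(A)\ge n$
if the least eigenvalue of $A$ is irrational. They also deduced from
Carath\'eodory's theorem that
\begin{equation}\label{cara}
n(n-1)/2+1
\end{equation}
steps always suffice. This argument shortens any scheme to the length
(\ref{cara}) without changing its overhead.

To my knowledge, the orders $n$ and $n^2$ of these worst-case bounds have not been
improved. Hadamard matrices give $O(n)$ steps for a single coupling \cite{LCYY}
and for the chains and lattices of \cite{JWB}. For general targets, linear
programming gives time-optimal schemes with quadratically many steps
\cite{Bhole,Bassler}. The recent rounding method of Friese, Kum, Harrow, and
Kliesch \cite{Friese} uses a number of steps proportional to the number of terms
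of $H$, which is again quadratic. Linear bounds are known for two relaxations of
the problem. If the sign of $H$ can be reversed, so that negative $t_j$ are
allowed, then every graph can be simulated in $3n-2$ steps \cite{Raj}, and even in
$2.5n+2$ steps \cite{DH}. If a relative error $\eta$ is tolerated, spectral
sparsification leaves $O(n/\eta^2)$ terms \cite{BSS,NR}.

In this paper we treat the exact problem with positive times and prove
\[
c\,n\sqrt{\log n}\ \le\ \max_A N(A)\ \le\ C\,n\log n\,.
\]
Section~2 contains the lower bound. The rank argument of \cite{JWB} cannot give
more than $n$, so we count the graphs that have a short scheme. Section~3 contains
the upper bound and shows that it can be attained with almost optimal overhead.
In Section~4 the results are applied to typical graphs and to integer couplings.

Logarithms are natural, $|v|$ is the Euclidean norm, and $\preceq$ is the positive
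semidefinite order. All implied constants are absolute. No attempt is made to
optimize them.

\section{A lower bound on the number of time steps}

\begin{Theorem}[Lower bound]\label{lower}
There is a constant $c>0$ such that, for all sufficiently large $n$, at most
$2^{n^2/4}$ of the $2^{n(n-1)/2}$ graphs on $n$ labelled vertices satisfy
$N(A)\le c\,n\sqrt{\log n}$.
\end{Theorem}

The times are arbitrary positive reals, and the overhead is not restricted.

The proof gives a short description of every graph that has a short scheme. A
description is a sequence of recorded items. The {\it cost} of an item is the
logarithm of the number of values it can take, given the earlier items. If each
member of a family has a description of total cost at most $x$, then the family
has at most $e^x$ members.

Write the $s_j$ as the columns of a matrix with rows $x_1,\dots,x_n$, and let $T$
be the diagonal matrix of the times. Then (\ref{cond}) says that
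$\ip{x_k}{Tx_l}=A_{kl}$ for $k\ne l$. We will see that, because $T$ is positive, a
few well chosen rows leave only a short list of candidates for every other row.

\subsection{Gaussians on the integer lattice}

Let $q(z)=z^TQz$ be a quadratic form on $\R^m$ with $q(z)\ge|z|^2/a^2$. Put
$Z(q):=\sum_{z\in\Z^m}e^{-\pi q(z)}$, and let $\mu(z):=e^{-\pi q(z)}/Z(q)$ be the
corresponding distribution on $\Z^m$. By Poisson summation, its Fourier transform
is
\[
f(v):=\E_{z\sim\mu}\,e^{2\pi i\ip zv}
=\frac{\sum_{w\in\Z^m}e^{-\pi(w+v)^TQ^{-1}(w+v)}}{\sum_{w\in\Z^m}e^{-\pi w^TQ^{-1}w}}\,.
\]
Pairing $w$ with $-w$ shows that the even function $\psi:=-\log f$ satisfies
\begin{equation}\label{psi1}
0\le\psi(v)\le\pi v^TQ^{-1}v\le\pi a^2|v|^2\,.
\end{equation}
Regev and Stephens-Davidowitz \cite{RS} proved that
\[
\rho(L+x)^2\rho(L+y)^2\le\rho(L)^2\rho(L+x+y)\rho(L+x-y)
\]
for every lattice $L$ and all vectors $x,y$, where
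$\rho(S):=\sum_{u\in S}e^{-\pi|u|^2}$. For $L=Q^{-1/2}\Z^m$ this reads
$f(v)^2f(w)^2\le f(v+w)f(v-w)$. Consequently
\begin{equation}\label{psi2}
\psi(v+w)\le2\psi(v)+2\psi(w)\,,
\end{equation}
and also $f(v+w)+f(v-w)\ge2f(v)f(w)$.

Let $\theta,\theta'$ be independent real variables with density $e^{-\pi\theta^2}$,
and define
\[
h(v):=\E_{z\sim\mu}\,e^{-\pi\ip zv^2}=\E_\theta f(\theta v)\,.
\]
For $\lambda\ge1$ we have $\ip z{v-w}^2/(2\lambda)^2\le\ip zv^2+\ip zw^2$. Using
the symmetry of $\theta'$ we obtain
\begin{equation}\label{hdiff}
h\Big(\frac{v-w}{2\lambda}\Big)\ \ge\ \E f(\theta v+\theta'w)\ \ge\ h(v)h(w)\,.
\end{equation}

In the next two lemmas $m$ is sufficiently large, $T$ is a diagonal $m\times m$
matrix with entries $1\le T_j\le2^{(\log m)^3}$, and
\[
\kappa:=m^{-1/100},\qquad\delta:=m^{-1/3}.
\]

\begin{Lemma}[Short lists]\label{lists}
Let $1\le a\le\log m$ and let $q$ be as above. Suppose that $U\subseteq\{\pm1\}^m$
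satisfies
\[
h(\delta Ty)\ge\kappa\quad\hbox{and}\quad q(y-y')\le5m/a^2
\qquad\hbox{for all }y,y'\in U\,.
\]
Then $\log|U|\le17m/a^2$.
\end{Lemma}

The first two steps of the proof use standard devices of convex geometry, namely
Maurey's sampling argument and the Hermite expansion from the theory of
$K$-convexity. We also need Sudakov's inequality: if $g$ is a standard Gaussian
vector and $\E\sup_{v\in S}\ip vg\le w$, then $S$ can be partitioned into
$\exp(O(w^2/r^2))$ cells of diameter at most $r$. See \cite{Pisier} for this
inequality and for $K$-convexity.

\vspace{0.3cm}
\Proof Let $\cV:=\{v:|v|\le\sqrt m,\ h(\delta v)\ge\kappa^2\}$ and
$\cB:=\conv\cV$. Both sets are compact and symmetric about $0$.

\vspace{0.2cm}\noindent
{\bf Step 1.} {\it We have $\psi\le m^{0.9}$ on $\kappa^{-5}\cB$.}

Let $v\in\cV$. The probability that $|\theta|\notin[\kappa^2/8,\log m]$ is at most
$\kappa^2/2$. Since $\E f(\theta\delta v)\ge\kappa^2$, some $\theta$ in this
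interval satisfies $f(\theta\delta v)\ge\kappa^2/2$. Hence
$\cB\subseteq8\kappa^{-2}\delta^{-1}\conv\cW$, where
\[
\cW:=\{w:\ |w|\le m^{1/6}\log m,\ \ \psi(w)\le\log m\}\,.
\]
Let $p$ be the least power of two with $p\ge8\kappa^{-7}\delta^{-1}$. Then
$p\le m^{0.41}$. Every $b\in\kappa^{-5}\cB$ is the expectation of a sum of $p$
independent random elements of $\cW$. By computing the variance of this sum we
find $w_1,\dots,w_p\in\cW$ with
\[
|b-w_1-\dots-w_p|^2\le p\,m^{1/3}\log^2m\,.
\]
Applying (\ref{psi2}) along a binary tree gives
$\psi(w_1+\dots+w_p)\le p^2\log m$. By (\ref{psi1}) and (\ref{psi2}),
\[
\psi(b)\le2p^2\log m+2\pi a^2p\,m^{1/3}\log^2m\le m^{0.9}.
\]

\noindent
{\bf Step 2.} {\it We construct a symmetric matrix $J$ such that $(I-J)\cB$ is
small.}

Let $\Pi(x)$ be the point of $\kappa^{-3}\cB$ nearest to $x$. The map $\Pi$ is odd
and $1$-Lipschitz, and it is the gradient of $(|x|^2-|x-\Pi(x)|^2)/2$. Let
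$g,g''$ be independent standard Gaussian vectors in $\R^m$. By Gaussian
integration by parts, $J:=\E\,\Pi(g)g^T$ is the expectation of a Hessian and is
therefore symmetric.

Put $g':=\kappa g+\sqrt{1-\kappa^2}\,g''$. Passing from $\Pi(g)$ to
$\E[\Pi(g')\,|\,g]$ multiplies the Hermite component of degree $d$ by $\kappa^d$.
Only odd degrees occur, the linear component is $Jg$, and $\E|\Pi(g)|^2\le m$.
Thus
\[
\E[\Pi(g')\,|\,g]=\kappa\,(Jg+e(g))\qquad\hbox{with}\qquad\E|e(g)|^2\le\kappa^4m\,.
\]
It follows that
\begin{equation}\label{lin}
Jg+e(g)\in\kappa^{-4}\cB\,,\qquad
(I-J)g=\kappa^{-1}\E[g'-\Pi(g')\,|\,g]+e(g)\,.
\end{equation}
For $b\in\kappa^{-3}\cB$ and any $x$, the nearest point satisfies
$\ip b{x-\Pi(x)}\le\ip{\Pi(x)}{x-\Pi(x)}\le|x|^2/4$. Therefore
\[
\E\sup_{v\in\cB}\ip{(I-J)v}g\le\kappa^2m/4+\sqrt m\;\E|e(g)|\le2\kappa^2m\,.
\]
By Sudakov's inequality we can partition $(I-J)\cB$ into $\exp(O(\kappa^2m))$
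cells of diameter at most $\kappa\sqrt m$.

\vspace{0.2cm}\noindent
{\bf Step 3.} {\it The set $U$ splits into at most $\exp(5\pi m/a^2+2\kappa m)$
parts, within each of which $|J(y-y')|\le4\kappa\sqrt m$.}

With probability at least $1/2$ we have $|e(g)|^2\le2\kappa^4m$. In this case
(\ref{lin}), Step~1, (\ref{psi1}), and (\ref{psi2}) give
$\psi(Jg/\kappa)\le2m^{0.9}+4\pi a^2\kappa^2m\le\kappa m$. Hence
\[
\E_{z\sim\mu}\exp(-2\pi^2|Jz|^2/\kappa^2)=\E_gf(Jg/\kappa)\ge\tfrac12e^{-\kappa m}.
\]
Outside the set $\Omega:=\{z\in\Z^m:|Jz|\le\kappa\sqrt m\}$, the integrand on the
left is at most $e^{-2\pi^2m}$. So $\mu(\Omega)\ge e^{-2\kappa m}$. Since
$\Omega=-\Omega$, every $u\in\Z^m$ satisfies
\[
\mu(\Omega+u)=e^{-\pi q(u)}\sum_{z\in\Omega}\mu(z)\cosh(2\pi z^TQu)
\ge e^{-\pi q(u)}\mu(\Omega)\,.
\]
Choose a maximal family $y_1,y_2,\ldots\in U$ whose images under $J$ have mutual
distances greater than $2\kappa\sqrt m$. The sets $\Omega+y_i-y_1$ are disjoint,
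and each has measure at least $\exp(-5\pi m/a^2-2\kappa m)$. This bounds the size
of the family. To obtain the parts, assign each $y\in U$ to some $y_i$ with
$|J(y-y_i)|\le2\kappa\sqrt m$.

\vspace{0.2cm}\noindent
{\bf Step 4.} {\it Each part $U'$ satisfies $\log|U'|=O(\kappa m\log^4m)$.}

Group the coordinates into the classes $\{j:\lambda/2<T_j\le\lambda\}$ for
$\lambda=1,2,4,\dots$. There are $O(\log^3m)$ nonempty classes. We describe an
element of $U'$ class by class, starting with the largest $\lambda$.

Fix $\lambda$ and the values of the coordinates with $T_j>\lambda$. Let $U''$
consist of the elements of $U'$ with these values, and fix $y_0\in U''$. For
$y\in U''$ put $v_y:=T(y-y_0)/(2\lambda)$. The entries of $v_y$ lie in $[-1,1]$,
so $v_y\in\cV$ by (\ref{hdiff}).

Suppose that $(I-J)v_y$ and $(I-J)v_{y'}$ lie in the same cell of Step~2. Put
$u:=y-y'$ and $v:=v_y-v_{y'}=Tu/(2\lambda)$. Then $|u|\le2\sqrt m$ and
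$|v|\le\sqrt m$, so
\[
\sum_j\frac{T_ju_j^2}{2\lambda}=\ip uv=\ip{Ju}v+\ip u{(I-J)v}\le6\kappa m\,.
\]
All terms on the left are nonnegative, because $T$ is positive. Each coordinate
of the present class in which $y$ and $y'$ differ contributes at least $1$. Hence
the elements of $U''$ show at most $\exp(O(\kappa^2m))\,(m+1)^{6\kappa m}$
patterns on this class. Multiplying over the classes proves the claim.

Steps 3 and 4 give $\log|U|\le5\pi m/a^2+O(\kappa m\log^4m)\le17m/a^2$. \qed

\subsection{Counting sign patterns}

We now bound the number of sign matrices whose weighted Gram matrix is almost
prescribed. The closest earlier problem is that of counting Hadamard matrices
\cite{FJZ}. The greedy choice of a few informative rows follows the idea of
Kleitman and Winston \cite{KW}.

\begin{Lemma}[Many steps at once]\label{gram}
For each pair $k\ne l$ in $\{1,\dots,n\}$ let $D_{kl}$ be a set of at most two real
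numbers. Consider the matrices with rows $x_1,\dots,x_n\in\{\pm1\}^m$ such that
$\ip{x_k}{Tx_l}$ is within distance $4$ of $D_{kl}$ for all $k\ne l$. The
logarithm of their number is
\[
O\Big(\frac{m^2+nm(\log\log m)^2}{\log m}\Big).
\]
\end{Lemma}

\Proof We describe such a matrix in rounds
$r=1,\dots,r_0:=\lfloor\log_2\log m\rfloor$. After round $r$, the recorded items
will determine lists $U_{r,k}\ni x_k$ with $\log|U_{r,k}|\le17m\,4^{-r}$. We start
with $U_{0,k}:=\{\pm1\}^m$.

In round $r$ let $a:=2^r$. For a set $S$ of row indices put
\[
q_S(z):=|z|^2/a^2+\sum_{l\in S}\ip z{\delta Tx_l}^2,
\]
and let $h_S$ be the function $h$ of this form. For $k\notin S$ we have
$Z(q_{S\cup\{k\}})=Z(q_S)\,h_S(\delta Tx_k)$. Start with $S=\emptyset$. As long as
some $k\notin S$ has $h_S(\delta Tx_k)<\kappa$, add it to $S$. Since
$Z(q_\emptyset)\le(1+a)^m$ and $Z(q_S)\ge1$, this process stops with
$|S|=O(rm/\log m)$. In particular $|S|\le m$.

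Record the set $S$. For $l\in S$ record $x_l$ as an element of $U_{r-1,l}$. For
$k\notin S$ and $l\in S$ record an element $d_{kl}\in D_{kl}$ within distance $4$
of $\ip{x_k}{Tx_l}$. The cost of the round is $O(n+n|S|+m4^{-r}|S|)$.

Put $U_{r,k}:=\{x_k\}$ for $k\in S$. For $k\notin S$ put
\[
U_{r,k}:=\big\{y\in\{\pm1\}^m:\ h_S(\delta Ty)\ge\kappa,\ \
|\ip y{Tx_l}-d_{kl}|\le4\ \hbox{ for all }l\in S\big\}.
\]
This list contains $x_k$. Any two of its elements satisfy
$q_S(y-y')\le4m/a^2+64\delta^2|S|\le5m/a^2$. Lemma~\ref{lists} gives the required
bound on its size.

After the last round, record every $x_k$ as an element of $U_{r_0,k}$, at a total
cost of $O(nm/\log^2m)$. Add up the costs, using $\sum_rr4^{-r}=O(1)$ and
$\sum_{r\le r_0}r=O((\log\log m)^2)$. \qed

The times of a scheme may be spread over so many orders of magnitude that only
few of them are comparable. For this situation we need a second, simpler bound.

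\begin{Lemma}[One step at a time]\label{single}
Let $\cL$ be a $d$-dimensional space of symmetric $n\times n$ matrices and let
$b>0$. Let $\mathcal S$ be the set of all $s\in\{\pm1\}^n$ such that
$ss^T\preceq Y$ for some $Y\in\cL$ with $\tr Y\le bn$. Then
$|\mathcal S|\le(n+1)^\nu$, where $\nu:=\big(bn(1+\sqrt{2d})\big)^{1/2}$.
\end{Lemma}

\Proof Let $\xi\in\{\pm1\}^n$ be uniformly random. Let $\Delta$ be the orthogonal
projection of $\xi\xi^T-I$ onto $\cL$ for the Frobenius norm. If $E$ is symmetric
and $\|E\|_F=1$, then $\xi^TE\xi$ has variance at most $2$. Hence
$\E\|\Delta\|_F^2\le2d$. A matrix $Y$ as in the statement is positive
semidefinite, so $\|Y\|_F\le\tr Y\le bn$ and
\[
\ip s\xi^2\le\xi^TY\xi=\tr Y+\tr(Y\Delta)\le bn\,(1+\|\Delta\|_F)\,.
\]
Thus $\E\max_{s\in\mathcal S}\ip s\xi\le\nu$.

Suppose that $\mathcal S$ shows all sign patterns on some $k$ coordinates. Choose
$s\in\mathcal S$ to agree with $\xi$ there, as a function of these $k$ entries of
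$\xi$ only. Then $\E\ip s\xi=k$, so $k\le\nu$. The Sauer--Shelah lemma
\cite{Sauer} now gives $|\mathcal S|\le\sum_{k\le\nu}\binom nk\le(n+1)^\nu$. \qed

\subsection{Proof of Theorem \ref{lower}}

Let $0<c\le1$ and $N:=\lfloor cn\sqrt{\log n}\rfloor$. Let $A\ne0$ have a scheme
with at most $N$ steps. By splitting steps we may assume that there are exactly
$N$. We describe $A$ at cost $O(N^2/\log n)+o(n^2)$.

\vspace{0.2cm}\noindent
{\bf Separating the time scales.} Say that step $j$ has {\it level} $\ell\in\Z$ if
$n^{2\ell}\le t_j<n^{2\ell+2}$. Let $K:=\lceil\log n\rceil$. Some residue class of
levels modulo $K$ contains at most $N/K$ steps. Record the sign vectors of these
steps, at cost $O(nN/K)=o(n^2)$.

The other levels form runs of length $K-1$. We call the set of steps in one run a
{\it cluster}. The times of a cluster lie in an interval
$[\lambda,\lambda n^{2K-2})$, and all times in lower clusters are smaller than
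$\lambda/n^2$. A cluster is {\it relevant} if it contains a time of at least
$n^{-2}$. In this case $1/\lambda\le n^{2K}$.

We record the sign vectors of the relevant clusters, from the highest cluster
downwards. Their sizes, and which of the three cases below applies to each, are
recorded first at cost $O(N)$.

At any stage let $\cL$ be the span of $I$ and of the matrices $s_js_j^T$ recorded
so far. This space is determined by the record and has dimension at most $N+1$.
By (\ref{cond}),
\begin{equation}\label{rest}
R:=\sum_{j\ {\rm not\ yet\ recorded}}t_js_js_j^T=A+Y\qquad\hbox{for some }Y\in\cL\,.
\end{equation}
By the usual volume bound, the elements of $\cL$ with entries bounded by $\beta$
can be specified to entrywise accuracy $\eta$ at cost $(N+1)\log(1+2\beta/\eta)$.

Let $m$ be the size of the next cluster.

\vspace{0.2cm}\noindent
{\bf Case 1:} $m\ge n^{1/4}$. Round the numbers $t_j/\lambda$ of the cluster up to
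multiples of $1/N$, and let $T$ be the resulting diagonal matrix. Its entries lie
between $1$ and $n^{2K}\le2^{(\log m)^3}$. By (\ref{rest}), the entries of
$Y/\lambda$ are bounded by $2n^{2K}$. Record $T$, the integer
$d:=\lfloor1/\lambda\rfloor$, and a matrix $Y'$ that approximates $Y/\lambda$ to
accuracy $1$. This costs $O(N\log^2n)$.

Let $x_1,\dots,x_n$ be the rows of the $n\times m$ sign matrix of the cluster.
Dividing (\ref{rest}) by $\lambda$ gives
\[
\big|\ip{x_k}{Tx_l}-Y'_{kl}-d\,A_{kl}\big|\le4\qquad(k\ne l)\,.
\]
Indeed, the lower clusters and each of the three approximations contribute an
error of at most $1$. Lemma~\ref{gram} therefore applies with
$D_{kl}=\{Y'_{kl},Y'_{kl}+d\}$, and we use it to record the sign matrix.

There are at most $Nn^{-1/4}$ such clusters. Their sizes add up to at most $N$,
and $\log m\ge\frac14\log n$ for each of them. Their total cost is
\[
O\Big(\frac{N^2+nN(\log\log n)^2}{\log n}+\frac{N^2\log^2n}{n^{1/4}}\Big)
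=O\Big(\frac{N^2}{\log n}\Big)+o(n^2)\,.
\]

\noindent
{\bf Case 2:} $m<n^{1/4}$, and all times of the cluster are at least $n$. Record
its sign vectors one by one in order of decreasing time, updating $\cL$ after
each. If $j$ is the next step, then (\ref{rest}) and $A\preceq nI$ give
\[
s_js_j^T\preceq R/t_j\preceq Y/t_j+I\in\cL\,.
\]
The last matrix has trace $\tr R/t_j+n\le(m+2)n$. By Lemma~\ref{single}, the cost
of $s_j$ is at most $n^{7/8+o(1)}$. All steps of this kind together cost $o(n^2)$.

\vspace{0.2cm}\noindent
{\bf Case 3:} $m<n^{1/4}$, and some time of the cluster is smaller than $n$. Since
the cluster is relevant, its run contains the level $-1$ or the level $0$. So
there are at most two such clusters. Record their sign vectors directly, at cost
$O(n^{5/4})$.

\vspace{0.2cm}\noindent
{\bf Recovering the graph.} After the last relevant cluster, all steps not yet
recorded have $t_j<n^{-2}$. The entries of $R$ are then at most $N/n^2<1/8$ in
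absolute value. Record $-Y=A-R\in\cL$ to accuracy $1/4$, at cost $O(N)$. Rounding
to the nearest integers gives $A$.

The total cost is at most $(Cc^2+o(1))\,n^2$ with an absolute constant $C$. The
theorem follows by choosing $c$ small enough. \qed

\section{An upper bound on the number of time steps}

\begin{Theorem}[Upper bound]\label{upper}
For every graph on $n\ge2$ vertices and every $0<\varepsilon<1$, the adjacency
matrix $A$ can be simulated exactly with
\[
O\big(n\log n+n/\varepsilon^2\big)
\]
time steps and time overhead at most $(1+\varepsilon)\,\tau(A)$. In particular,
$O(n\log n)$ steps suffice for the overhead $(1+o(1))\,\tau(A)$.
\end{Theorem}

The scheme has two parts. The first approximates the target, halving the error
with every $O(n)$ steps. The second removes the remaining error exactly.

\subsection{Approximate simulation}

Let $\circ$ denote the entrywise product. Let $F$ be a coupling matrix such that
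$\Gamma:=I+F$ satisfies
\begin{equation}\label{Gamma}
\Gamma\succeq I/2\,,\qquad\Gamma\circ\Gamma\preceq2\Gamma\,.
\end{equation}
For a symmetric matrix $E$, let $\|E\|_\Gamma$ be the least $b$ with
$-b\Gamma\preceq E\preceq b\Gamma$. The first condition gives $\|I\|_\Gamma\le2$
and $\|F\|_\Gamma\le1$. Since $\Gamma$ has unit diagonal,
$|E_{kl}|\le\|E\|_\Gamma$. Moreover,
\begin{equation}\label{schur}
\|E\circ E'\|_\Gamma\le2\,\|E\|_\Gamma\|E'\|_\Gamma\,.
\end{equation}
To see this, let both norms be $1$. By Schur's product theorem,
\[
2\,\Gamma\circ\Gamma\pm2\,E\circ E'
=(\Gamma+E)\circ(\Gamma\pm E')+(\Gamma-E)\circ(\Gamma\mp E')\succeq0\,.
\]

We use the theorem of Batson, Spielman, and Srivastava \cite{BSS}: if
$V=\sum_jv_jv_j^T$ with $v_j\in\R^n$, and $0<\eta<1$, then there are $c_j\ge0$, of
which $O(n/\eta^2)$ are nonzero, with
$(1-\eta)V\preceq\sum_jc_jv_jv_j^T\preceq(1+\eta)V$.

Apply it to (\ref{cond}). The diagonal shows that the overhead changes by at most
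$\eta\tau$. So a scheme for $B$ with overhead $\tau$ can be {\it sparsified} to a
scheme with $O(n/\eta^2)$ steps and overhead at most $(1+\eta)\tau$ that simulates
$B-E'$, where
\begin{equation}\label{sparse}
\|E'\|_\Gamma\le\eta\,\|B+\tau I\|_\Gamma+\eta\tau\|I\|_\Gamma
\le\eta\,(\|B\|_\Gamma+4\tau)\,.
\end{equation}

The next lemma combines this with Krivine's rounding \cite{Krivine}, which was
applied to Hamiltonian simulation in \cite{Friese}.

\begin{Lemma}[Halving the error]\label{halve}
Assume (\ref{Gamma}). Let $B=\gamma\,(F/10+E)$, where $\gamma>0$ and $E$ is a
coupling matrix with $\|E\|_\Gamma\le1/40$. For every integer $r\ge1$ there is a
scheme with $O(nr)$ steps and overhead at most $2\gamma$ that simulates $B$ up to
an entrywise error of $2^{-r}\gamma$.
\end{Lemma}

\Proof Let $B_0:=F/10+2E$ and $\Phi:=\frac\pi2B_0$. Then $\|B_0\|_\Gamma\le3/20$
and $\|\Phi\|_\Gamma\le1/4$. Let $\sin\Phi$ be taken entrywise. The power series
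and (\ref{schur}) give
$\|\sin\Phi-\Phi\|_\Gamma\le\frac12(\sinh\frac12-\frac12)<1/50$. Since
$I+\frac\pi{20}F\succeq\frac\pi{20}\Gamma$, we obtain
\[
I+\sin\Phi\succeq\Big(\frac\pi{20}-\frac\pi{40}-\frac1{50}\Big)\Gamma\succeq0\,.
\]
Let $s$ be the vector of signs of a centered Gaussian vector with covariance
$I+\sin\Phi$. By the arcsine formula, the product of its entries $k\ne l$ has
expectation $\frac2\pi\arcsin(\sin\Phi_{kl})=(B_0)_{kl}$. The distribution of $s$
is therefore a scheme for $B_0$ with overhead $1$.

Sparsify this scheme with $\eta=1/200$. By (\ref{sparse}) the result simulates
$B_0-E'$ with $\|E'\|_\Gamma\le1/40$. Multiply its times by $\gamma/2$. What
remains to be simulated is
\[
B-\frac\gamma2(B_0-E')=\frac\gamma2\,(F/10+E')\,.
\]
This has the same form as $B$, with $\gamma/2$ in place of $\gamma$. Repeat the
construction $r$ times. The overheads add up to at most $(1+\eta)\gamma$. \qed

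\subsection{Exact correction}

If the times of an approximate scheme for an integer matrix are rounded to
integers, the error is an integer matrix with polynomially bounded entries. We
show that all such errors can be absorbed around one fixed matrix $G_0$. This
matrix does not depend on the target, so it can be subtracted beforehand.

Fourier analysis of random sign matrices has been used to prove the existence of
partial Hadamard matrices and other designs \cite{dLL,KLP}. Those proofs establish
local limit theorems. Here we only need the distribution to be flat near its
maximum, wherever that maximum lies.

\begin{Lemma}[Absorbing the error]\label{absorb}
For all sufficiently large $n$ there is an integer coupling matrix $G_0$, with
entries bounded by $n^7$, that has the following property. For every integer
coupling matrix $E$ with entries bounded by $n^2$, the matrix $G_0+E$ can be
simulated with $O(n\log n)$ steps and overhead at most $n^7$.
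\end{Lemma}

\Proof Let $K:=\lceil500\,n\log n\rceil$. As times $t_1,\dots,t_{5K}$ take the
integers $u\,n^r$ with $1\le u\le K$ and $0\le r\le4$. Their sum $\tau$ satisfies
$2\tau+1\le n^7$. Write $\|\alpha\|$ for the distance from $\alpha\in\R$ to $\Z$.
We claim that
\begin{equation}\label{times}
\sum_j\sin^2(\pi\alpha t_j)\ge K/4\qquad\hbox{whenever }\|\alpha\|\ge n^{-5}.
\end{equation}
Take the least $r\ge0$ with $\beta:=n^r\|\alpha\|\ge1/K$. Then $r\le4$ and
$\beta\le1/2$. The times with this $r$ contribute
$\sum_{u\le K}\sin^2(\pi\beta u)\ge K/2-1/(4\beta)\ge K/4$, which proves the claim.

Now choose $s_1,\dots,s_{5K}$ independently and uniformly. As before, let $x_k$ be
the rows of the sign matrix and $T$ the diagonal matrix of the times. Let $P(G)$
be the probability that this scheme simulates $G$. Let $G_0$ be a matrix at which
$P$ takes its maximum $P_*$. We show that $P$ changes by $O(n^{-5})P_*$ when one
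coupling is changed by $4$.

Fix an integer coupling matrix $G$ and a pair $k<l$. For $b\in\Z$ let $p(b)$ be
the value of $P$ after $4b$ is added to the coupling $G_{kl}$. Let $\mathcal E$ be
the event that all other simulated couplings agree with $G$. Then
$\hat p(\alpha):=\sum_bp(b)e^{2\pi i\alpha b}$ is the average of
\begin{equation}\label{four}
\E\Big[1_{\mathcal E}\,e^{2\pi i\theta(\ip{x_k}{Tx_l}-G_{kl})}\Big]
\end{equation}
over the four values $\theta=(\alpha+\ell)/4$ with $\ell=0,1,2,3$.

Condition on the $n-2$ rows other than $x_k$ and $x_l$. Their mutual couplings
agree with $G$ with probability at most $(2\tau+1)^{2n}P_*\le n^{14n}P_*$, since
fewer than $2n$ couplings involve spin $k$ or spin $l$. If they agree, then
$1_{\mathcal E}$ is the product of an indicator function of $x_k$ and one of
$x_l$.

We now argue as in Lindsey's lemma (see \cite{CG}). The conditional expectation is
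bounded in modulus by the operator norm of the kernel
$e^{2\pi i\theta\ip x{Ty}}$ on $L^2$ of the uniform measure. This operator is the
tensor product of the matrices
\[
\frac12\begin{pmatrix}e^{i\varphi_j}&e^{-i\varphi_j}\\
e^{-i\varphi_j}&e^{i\varphi_j}\end{pmatrix},\qquad\varphi_j:=2\pi\theta t_j\,.
\]
The $j$th factor has squared norm
\[
\max(\cos^2\varphi_j,\sin^2\varphi_j)\le1-\tfrac14\sin^2(2\varphi_j)
=1-\tfrac14\sin^2(\pi\alpha t_j)\,.
\]
With (\ref{times}) this bounds (\ref{four}), and we obtain
\begin{equation}\label{decay}
|\hat p(\alpha)|\le n^{14n}e^{-K/32}P_*\le n^{-n}P_*
\qquad\hbox{for }\|\alpha\|\ge n^{-5}.
\end{equation}

Fix a smooth function $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes
outside $[-2,2]$. Put $\omega(x):=\int\chi(n^5\alpha)e^{-2\pi i\alpha x}d\alpha$.
By Fourier inversion and (\ref{decay}),
\[
\Big|p(b)-\sum_{b'\in\Z}p(b')\,\omega(b-b')\Big|\le n^{-n}P_*\qquad(b\in\Z)\,.
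\]
By scaling, $\sum_b|\omega(b+1)-\omega(b)|\le\int|\omega'|=O(n^{-5})$. Since
$0\le p\le P_*$, we conclude that $|p(1)-p(0)|=O(n^{-5})P_*$.

One can pass from $G_0$ to $G_0+4E$ by at most $n^4$ such changes. Hence
$P(G_0+4E)\ge(1-O(1/n))P_*>0$. So both $G_0$ and $G_0+4E$ have schemes with $5K$
steps and overhead $\tau$. The identity
$G_0+E=\frac34G_0+\frac14(G_0+4E)$ gives a scheme with $10K$ steps and overhead
$\tau$. \qed

\begin{Lemma}[Rounding]\label{round}
Let $n$ be sufficiently large and let $B$ be an integer coupling matrix. Suppose
that a scheme with $N_1$ steps and overhead $\tau_1$ simulates $B-G_0$ up to an
entrywise error of $1$. Then $B$ can be simulated exactly with $N_1+O(n\log n)$
steps and overhead at most $\tau_1+n^7$.
\end{Lemma}

\Proof By (\ref{cara}) we may assume that $N_1+1\le n^2$. Round all times down to
integers and drop the steps of duration zero. The resulting scheme simulates an
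integer matrix $B-G_0-E$ with $|E_{kl}|\le N_1+1\le n^2$. Append the scheme for
$G_0+E$ from Lemma~\ref{absorb}. \qed

\subsection{Proof of Theorem \ref{upper}}

It suffices to achieve the overhead $(1+41\varepsilon)\tau(A)$ and then to rescale
$\varepsilon$. By (\ref{cara}) we may assume that $n$ is large and that
$\varepsilon\ge n^{-1/2}$.

Let $A\ne0$ and $\tau:=\tau(A)$. From (\ref{cond}) we have $A+\tau I\succeq0$, and
hence $\tau\ge1$. A single edge is simulated with overhead $1$ by averaging over
all sign vectors that agree at its two ends. Hence $\tau\le n^2$.

Put $F:=A/(2\tau)$. Then $\Gamma\succeq I/2$. Since $A\circ A=A$,
\[
\Gamma\circ\Gamma=\Big(1-\frac1{2\tau}\Big)I+\frac1{2\tau}\Gamma\preceq2\Gamma\,.
\]
So (\ref{Gamma}) holds, and $\|A\|_\Gamma\le2\tau$.

Take a time-optimal scheme for $(1-\varepsilon)A$ and sparsify it with
$\eta=\varepsilon/24$. The result has $O(n/\varepsilon^2)$ steps and overhead at
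most $\tau$. By (\ref{sparse}) it simulates $(1-\varepsilon)A-E_1$ with
$\|E_1\|_\Gamma\le\varepsilon\tau/4$.

Let $D:=n^{10}$. Then $\|G_0/D\|_\Gamma\le2n^{-2}\le\varepsilon\tau/4$. The part of
$A-G_0/D$ that remains to be simulated is
\[
\varepsilon A+E_1-G_0/D=\gamma\,(F/10+E)\,,\qquad
\gamma:=20\,\varepsilon\tau\,,\quad\|E\|_\Gamma\le1/40\,.
\]
Lemma~\ref{halve}, with $r=O(\log n)$, simulates it up to an error of $1/D$. This
takes $O(n\log n)$ steps and overhead at most $40\,\varepsilon\tau$.

Concatenate the two schemes and multiply all times by $D$. The result simulates
$DA-G_0$ up to an error of $1$. Apply Lemma~\ref{round} with $B=DA$ and divide all
times by $D$. We obtain an exact scheme for $A$ with
$O(n\log n+n/\varepsilon^2)$ steps. Its overhead is at most
$\tau+40\,\varepsilon\tau+n^{-3}\le(1+41\varepsilon)\tau$. For the last assertion
of the theorem take $\varepsilon=(\log n)^{-1/2}$. \qed

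\section{Applications}

\subsection{Typical interaction graphs}

For a nonempty graph let $\lambda\ge1$ be the absolute value of the least
eigenvalue of $A$. The bound $\tau(A)\ge\lambda$ is used in \cite{JWB}. Conversely,
the signs of a Gaussian vector with covariance $I+A/\lambda$ simulate
$\frac2\pi\arcsin(1/\lambda)\,A$ with overhead $1$. This is an instance of the
rounding in \cite{Krivine,Friese}, and it gives $\tau(A)\le\frac\pi2\lambda$.

For almost all graphs $\lambda=O(\sqrt n)$ \cite{FK}. A typical graph can therefore
be simulated with overhead $O(\sqrt n)$ in $O(n\log n)$ steps. By
Theorem~\ref{lower}, no increase of the overhead reduces the number of steps below
$c\,n\sqrt{\log n}$.

The same graph needs at most $2.5n+2$ steps if the sign of the interaction can be
switched \cite{DH}, as it can for trapped ions \cite{Raj}. This ability thus saves
a factor $\Omega(\sqrt{\log n})$ on almost every graph.

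\subsection{Integer coupling strengths}

Suppose that each interaction is to be multiplied by a prescribed integer. If
these integers range up to $n$ or more, the upper bound is tight.

\begin{Theorem}[Integer couplings]\label{integer}
For integers $n\ge2$ and $M\ge1$, let $N(n,M)$ be the maximum of $N(B)$ over all
integer coupling matrices with $|B_{kl}|\le M$. Then $N(n,M)=O(n\log(nM))$. For
$n\le M\le2^n$ we have
\[
N(n,M)=\Theta(n\log M)\,.
\]
\end{Theorem}

\Proof For the upper bound we may again assume that $n$ is large. Take $F=0$, so
that $\|\cdot\|_\Gamma$ is the operator norm. Apply Lemma~\ref{halve} to $B-G_0$
with $\gamma=40n(M+n^7)$ and $r=\lceil\log_2\gamma\rceil$. Then apply
Lemma~\ref{round}.

The lower bound is a dimension count. For fixed $s_1,\dots,s_N$, the simulated
matrices lie in a space of dimension at most $N$. An element of this space is
determined by at most $N$ suitably chosen entries. So the space contains at most
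$(2M+1)^N$ of our matrices. For $N=N(n,M)$ it follows that
\[
2^{nN}(2M+1)^N\ge(2M+1)^{n(n-1)/2}.
\]
For $M\le2^n$ this gives $N=\Omega(n\log M)$. \qed

\section{Conclusions}

The worst-case number of time steps for simulating an interaction graph by spin
flips lies between the orders $n\sqrt{\log n}$ and $n\log n$. This narrows the gap
of \cite{JWB} from a factor of order $n$ to one of order $\sqrt{\log n}$. The upper
bound is attained by schemes whose time overhead is asymptotically optimal for
each graph. For integer couplings of magnitude between $n$ and $2^n$ the order is
determined.

The remaining factor $\sqrt{\log n}$ for graphs is open. Both proofs are also
nonconstructive. Theorem~\ref{lower} exhibits no particular graph that needs
superlinearly many steps, and Lemma~\ref{absorb} gives no efficient method for
finding the correcting sequence.

\end{document}
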